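\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\titleformat{\section}{\normalfont\Large\bfseries}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HPO}{\mathcal{H}^{PO}}

\title{Existence of Optimal Monetary Equilibria in Overlapping Generations
Economies through a Single Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

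\begin{abstract}
\noindent \citet{Dognini25} shows that a non-stationary overlapping generations
economy has a Pareto optimal monetary equilibrium if it is prone to savings.
That proof takes a limit of Arrow--Hahn equilibria of finite economies, and then
a second limit, along auxiliary economies, to reach the classical model with
fiat money. I obtain both existence theorems from one fixed point of a price
adjustment map on a product of intervals. The map includes a fictitious backing
for money, which is switched on when savings are low and is switched off at
every fixed point. No economy is truncated or approximated. The argument also
removes resource relatedness from the hypotheses, together with four side
conditions on the initial old generation.
\end{abstract}

\section{Introduction}\label{sec1}

\textsc{Competitive equilibria} of overlapping generations economies need not be
efficient, and valued fiat money is the classical remedy \citep{Samuelson58}.
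Under suitable curvature conditions, efficiency can be read off prices through
the \citet{Cass72} criterion (e.g., \citealp{BalaskoShell80,OkunoZilcha80}).
With $H_t$ households born in period $t$, the criterion is
\begin{equation}\label{eqCass}
\sum_{t}\frac{1}{H_t\Vert p_t\Vert}=+\infty .
\end{equation}
Whether an economy has any efficient equilibrium is a separate question, and the
examples of \citet{COZ79} show that the answer can be negative.

\citet{Dognini25} gives a positive answer for non-stationary economies with many
commodities and heterogeneous households, provided that they are
\textit{prone to savings}: a generation saves little only when its real return
falls short of population growth. The main result has two forms. Theorem 8 of
that paper treats an economy whose first generation lives for two periods, and
Theorem 9 treats the classical economy whose initial old hold fiat
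money.\footnote{Statement numbers refer to the version dated May 6, 2026.}

The proof of the first form closes each truncation of the economy into a loop,
in the manner of \citet{CassYaari66}, by adding households who own the last
commodities and consume the first. It solves these finite economies by a theorem
of \citet{ArrowHahn71}, which requires resource relatedness. It then extracts a
limit, and excludes inefficiency by following low savings forward to the end of
a truncation. The second form is deduced by applying the first to a family of
economies with one more artificial household, and by estimating that household's
trades along a further limit. A sequel \citep{Dognini26} gives a variant in which
savings are measured against endowments instead of population, and it also
assumes resource relatedness.

The main contribution of this paper is a direct proof of both forms (see
Theorems \ref{thmLong} and \ref{thmClassical}). I alter excess demand in any
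period in which the young save too little, and take a fixed point of the usual
price adjustment map, in all periods at once. One inequality,
(\ref{eqValue}) below, then does the work. It keeps prices off their ceilings,
it gives the bound on savings needed to keep them off their floors, and it shows
that the alteration is not in force. The fixed point is therefore an equilibrium
whose savings are bounded away from zero, which implies (\ref{eqCass}). The two
forms differ only in the demand assigned to the initial old.

The second contribution is that fewer hypotheses are needed. Resource
relatedness is dropped from both theorems, and so are the four additional
conditions that Theorem 9 of \citet{Dognini25} places on the initial generation.

Several ingredients are borrowed. The idea that a contingent real backing
sustains the value of money is due to \citet{Wallace81}, who obtains existence
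and optimality in a one-good overlapping generations model with tax backing, and
to \citet{ObstfeldRogoff83}. In those papers the backing is a policy, whereas
here it is only a device of the proof. Projecting a price adjustment onto a
convex set is the standard way to solve a variational inequality of the type
studied by \citet{HartmanStampacchia66}; \citet{PhamToda25} use such a map in
truncated overlapping generations economies with capital. Lemmas \ref{lemBounds}
and \ref{lemSavings} restate observations of \citet{Dognini25} and are proved
again here. Beyond textbook facts on demand and compactness, the only result I
quote is the fixed point theorem for a countable product of intervals.

Section \ref{sec2} describes the economy, and Section \ref{sec3} states the
existence results. Section \ref{sec4} draws their consequence for backward
calculation, and Section \ref{sec5} concludes. Proofs are collected in the
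\hyperref[appn]{Appendix}.

\section{The economy and its excess demands}\label{sec2}

The economy $\mathcal{E}$ is that of \citet{Dognini25}. In each period $t\geq0$
there are $L_t\geq1$ perishable commodities, and a generation $G_t$ of
$H_t\geq1$ households is born. Let $\alpha_t=H_{t+1}/H_t$. A household
$h\in G_t$ consumes in periods $t$ and $t+1$. It has a nonzero endowment
$e^h=(e^h_t,e^h_{t+1})\in\R^{L_t+L_{t+1}}_+$ and a continuous, non-decreasing,
semi-strictly quasiconcave utility function on $\R^{L_t+L_{t+1}}_+$ with no
local maximum. As in that paper, its Walrasian demand
$x^h(p_t,p_{t+1})=(x^h_t,x^h_{t+1})$ is a function of strictly positive prices.
This function is continuous, is homogeneous of degree zero and satisfies Walras'
law.

I write $\Vert x\Vert=\sum_i|x_i|$, $\Vert x\Vert_\infty=\max_i|x_i|$ and
$\one=(1,\ldots,1)$. Vector inequalities hold coordinate by coordinate, and
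$\R^\infty$ carries the product topology.

\begin{assumption}[Bounds on growth and endowments]\label{assBounds}
For some $0<\alpha_{\min}<\alpha_{\max}$ and $e_{\max}>0$, we have
$\alpha_{\min}\leq\alpha_t\leq\alpha_{\max}$ for all $t$ and
$\Vert e^h\Vert_\infty\leq e_{\max}$ for all $h$.
\end{assumption}

Let $b=\max\{\alpha_{\min}^{-1},\alpha_{\max}\}$. Since
$b^2\geq\alpha_{\max}/\alpha_{\min}$, we have $b>1$.

\begin{assumption}[Large demand at extreme prices]\label{assBorder}
For each $t$ there is $\sigma_t\in(0,1)$ such that
$\Vert\sum_{h\in G_t}x^h(p_t,p_{t+1})/H_t\Vert_\infty>(1+b)e_{\max}$ at all
strictly positive prices outside
\[
\mathcal{C}_t=\bigl\{(p_t,p_{t+1})\in\R^{L_t+L_{t+1}}_{++}\mid
\sigma_tp_{t1}\one\leq(p_t,p_{t+1})\leq\sigma_t^{-1}p_{t1}\one\bigr\}.
\]
\end{assumption}

By a change of unit common to all commodities, I take $e_{\max}=1$. For a price
sequence $p\in\R^\infty_{++}$, the per capita excess demands of $G_t$ when young
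and when old are
\[
y_t=\frac{1}{H_t}\sum_{h\in G_t}\bigl(x^h_t(p_t,p_{t+1})-e^h_t\bigr),\qquad
w_{t+1}=\frac{1}{H_t}\sum_{h\in G_t}\bigl(x^h_{t+1}(p_t,p_{t+1})-e^h_{t+1}\bigr).
\]
The markets of period $t\geq1$ clear when
\[
z_t=w_t+\alpha_{t-1}y_t
\]
vanishes. Consumption is nonnegative, so Assumption \ref{assBounds} gives
\begin{equation}\label{eqLower}
y_t\geq-\one,\qquad w_t\geq-\one,\qquad b^{-1}\leq\alpha_{t-1}\leq b .
\end{equation}
The \textit{real savings per capita} of $G_t$ are
\begin{equation}\label{eqSavings}
s_t=-\frac{p_t\cdot y_t}{\Vert p_t\Vert}
=\frac{p_{t+1}\cdot w_{t+1}}{\Vert p_t\Vert},
\end{equation}
where the second equality is Walras' law. By (\ref{eqLower}), $s_t\leq1$. With
$v_t=H_t\Vert p_t\Vert$, (\ref{eqSavings}) gives
\begin{equation}\label{eqConservation}
H_t\,p_{t+1}\cdot z_{t+1}=v_ts_t-v_{t+1}s_{t+1},
\end{equation}
so nominal savings $v_ts_t$ stay constant as long as markets clear. The first
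lemma records how the two assumptions will be used.

\begin{lemma}\label{lemBounds}
Under Assumptions \ref{assBounds} and \ref{assBorder}:
\begin{enumerate}
\item[(a)] if $\max\{y_{ti},w_{ti}\}>b$, then $z_{ti}>0$ and
$w_{ti}+y_{ti}>b-1$;
\item[(b)] if $y_t\leq b\one$ and $w_{t+1}\leq b\one$, then
$(p_t,p_{t+1})\in\mathcal{C}_t$, and every coordinate of $(p_t,p_{t+1})$ is at
least $\ell_t\Vert p_t\Vert$, where $\ell_t=\sigma_t^2/L_t$.
\end{enumerate}
\end{lemma}

\section{The optimal equilibria and the existence theorems}\label{sec3}

\begin{definition}
The \textit{set of equilibria} of $\mathcal{E}$ is
\[
\mathcal{H}=\{p\in\R^\infty_{++}\mid p_{01}=1,\ (p_0,p_1)\in\mathcal{C}_0,\
z_t=0\text{ for all }t\geq1\}.
\]
The subset $\HPO$ consists of the \textit{Pareto optimal} equilibria: those
whose allocation is not Pareto dominated by another allocation with the same
aggregate consumption in every period.
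\end{definition}

Two more assumptions complete the model.\footnote{Assumptions
\ref{assBounds}--\ref{assProne} are, in order, Assumptions 1, 3, 4 and 5 of
\citet{Dognini25}, whose constant $\beta$ is $1+b$. Assumption 2 of that paper,
resource relatedness, is not made here.}

\begin{assumption}[Cass criterion]\label{assCass}
An equilibrium is Pareto optimal exactly when it satisfies (\ref{eqCass}), that
is, when $\sum_t1/v_t=+\infty$.
\end{assumption}

\begin{assumption}[Prone to savings]\label{assProne}
There are $\varepsilon,\delta>0$ such that, for all $t$ and all
$(p_t,p_{t+1})\in\mathcal{C}_t$,
\[
s_t\leq\delta\implies
\alpha_t\frac{\Vert p_{t+1}\Vert}{\Vert p_t\Vert}\geq1+\varepsilon .
\]
\end{assumption}

The central result places an old generation in period $0$ and gives it one unit
of money per capita to spend.

\begin{proposition}\label{propMain}
Let Assumptions \ref{assBounds}, \ref{assBorder} and \ref{assProne} hold. Let
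$\alpha_{-1}\in[b^{-1},b]$, let $w_0:\R^{L_0}_{++}\to\R^{L_0}$ be continuous
with $w_0(p_0)\geq-\one$ and $p_0\cdot w_0(p_0)=1$, and put
$z_0=w_0+\alpha_{-1}y_0$. Then there is $p\in\R^\infty_{++}$ such that
\[
z_t=0\ \text{ and }\ (p_t,p_{t+1})\in\mathcal{C}_t\ \text{ for all }t\geq0,
\qquad \inf_{t\geq0}s_t>0,\qquad \sup_{t\geq0}v_t<+\infty .
\]
\end{proposition}

The idea is as follows. When the savings of the young are very low, an outside
agency supplies enough of the basket $\one$ to bring them up to a fixed positive
level. The old can then always sell their money for a certain minimum quantity
of goods. A generation that paid little for that money would earn a high return,
and Assumption \ref{assProne} says that it would then save more. Hence the agency
is never called upon.

One point needs care. Assumption \ref{assProne} applies only on $\mathcal{C}_t$,
so the agency's supplies must not accommodate the large demands that occur
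outside $\mathcal{C}_t$. For this reason, when the agency is active, I also reset
the weight of the young from $\alpha_{t-1}$ to $1$. By Lemma \ref{lemBounds}(a),
this leaves room for up to $b-1$ additional units of each commodity.

The next lemma, which combines Lemmas 3 and 6 of \citet{Dognini25}, describes
the whole of $\HPO$.

\begin{lemma}\label{lemSavings}
Under Assumptions \ref{assBounds}--\ref{assProne}, every $p\in\HPO$ has
$s_t>\delta$ for all $t\geq0$, and
\begin{equation}\label{eqHPO}
\HPO=\{p\mid p_{01}=1\text{ and, for all }t\geq0,\
(p_t,p_{t+1})\in\mathcal{C}_t,\ z_{t+1}=0,\ s_t\geq\delta\}.
\end{equation}
\end{lemma}

The first existence theorem follows. It is Theorem 8 of \citet{Dognini25}
without resource relatedness.

\begin{theorem}\label{thmLong}
Under Assumptions \ref{assBounds}--\ref{assProne}, $\HPO$ is non-empty and
compact, and $s_0>\delta$ at each of its elements.
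\end{theorem}

Consider now a \textit{classical economy with fiat money} $\mathcal{E}^2$. It
begins in period $1$, and its generations $G_t$, $t\geq1$, are as in Section
\ref{sec2}. Each of the $H_0$ households in $G_0$ lives only in period $1$. It
has a utility function of the same kind on $\R^{L_1}_+$, a nonzero endowment
$e^h_1\in\R^{L_1}_+$ and money holdings $m^h\geq0$, with $\sum_{h\in G_0}m^h=1$.
When money has price $p_m$, its demand function $x^h_1(p_m,p_1)$ maximizes
utility subject to $p_1\cdot(x-e^h_1)\leq p_mm^h$. A \textit{monetary
equilibrium} is a strictly positive sequence $(p_m,p_1,p_2,\ldots)$ that clears
the markets of every period $t\geq1$.

\begin{theorem}\label{thmClassical}
Suppose that $\mathcal{E}^2$ satisfies Assumption \ref{assBounds} and that its
generations $G_t$, $t\geq1$, satisfy Assumptions \ref{assBorder} and
\ref{assProne}. Then $\mathcal{E}^2$ has a monetary equilibrium with
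$\sup_{t\geq1}H_t\Vert p_t\Vert<+\infty$. If $\mathcal{E}^2$ satisfies
Assumption \ref{assCass}, this equilibrium is Pareto optimal.
\end{theorem}

Theorem \ref{thmClassical} contains Theorem 9 of \citet{Dognini25}. In addition
to resource relatedness, that theorem requires
$H_1/(H_0+1)\in[\alpha_{\min},\alpha_{\max}]$, $m^h\leq e_{\max}$ for all
$h\in G_0$, $\Vert e^h_1\Vert_\infty<e_{\max}$ for some $h\in G_0$, and a
boundary condition on the demand of $G_0$. These four conditions serve to
control auxiliary economies, which do not appear here.

\section{The limit of backward calculation}\label{sec4}

\citet{Dognini25} approximates optimal equilibria by replacing the generations
born after period $k$ with a tractable tail and solving the resulting economy
$\mathcal{E}_k$ backward. The convergence result, Theorem 12 of that paper, can
be read off (\ref{eqHPO}), because each condition there involves only finitely
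many generations.

\begin{theorem}\label{thmLimit}
Let $\mathcal{E}$ and $\mathcal{E}_k$, $k\geq1$, satisfy Assumptions
\ref{assBounds}--\ref{assProne} with the same $\alpha_{\min}$, $\alpha_{\max}$,
$e_{\max}$ and $\delta$. Suppose that $\mathcal{E}_k$ shares $G_t$ and
$\sigma_t$ with $\mathcal{E}$ for $t\leq k$, and that one compact subset of
$\R^\infty$ contains all the equilibrium sets $\mathcal{H}_k$. Then
$\bigcap_{j\geq1}\overline{\bigcup_{k\geq j}\HPO_k}$ is a non-empty compact
subset of $\HPO$.
\end{theorem}

A common $\delta$ is not listed in Definition 6 of \citet{Dognini25}, but the
proof of Theorem 12 there uses one. The following example shows why some
uniformity is needed.

\begin{example}
Take one commodity and one household per period, with utility
$(1+x_t)(1+x_{t+1})$ and, before the change of unit, endowment $(1+2a_t,1)$,
where $0<a_t\leq1$. With $q=p_{t+1}/p_t$, demand is $(a_t+q,(1+a_t)/q)$ and
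$s_t=1+a_t-q$. Assumptions \ref{assBounds} and \ref{assBorder} hold with
constants independent of the $a_t$. Assumption \ref{assProne} holds with
$\varepsilon=\delta=\inf_ta_t/2$ whenever this is positive. Markets clear exactly
when $(1+a_t)p_t-p_{t+1}$ is constant in $t$.

Let $\mathcal{E}$ have $a_t=1$ throughout, and let $\mathcal{E}_k$ switch to
$a_t=4^{-k}$ for $t>k$. Put $S_k=2^{k+1}/(4^k+2^{k+1}-1)$. The prices
$p_t=S_k+(1-S_k)2^{\min\{t,k+1\}}$ form an equilibrium of $\mathcal{E}_k$ that
satisfies (\ref{eqCass}). As $k\to\infty$ they converge to $p_t=2^t$, which
violates (\ref{eqCass}).
\end{example}

\section{Concluding remarks}\label{sec5}

In a prone-to-savings economy, efficiency amounts to a lower bound on real
savings in each period. Such a bound can be built into a fixed point problem, so
existence and optimality are settled in the same step. Preferences enter
Proposition \ref{propMain} only through aggregate demand: its continuity,
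homogeneity and nonnegativity, Walras' law, and Assumptions \ref{assBorder} and
\ref{assProne}. The passage from (\ref{eqCass}) to Pareto optimality remains a
hypothesis, exactly as in \citet{Dognini25}.

\appendix
\section*{Appendix}\phantomsection\label{appn}

I use the following case of the Schauder--Tychonoff theorem
\citep{Tychonoff35}: \textit{a continuous map from a countable product of
non-empty compact intervals into itself has a fixed point}.\footnote{This case
follows directly from Brouwer's theorem. Freeze all coordinates after the $n$th,
and choose a point whose first $n$ coordinates are left unchanged by the map. Any
accumulation point of these points, as $n\to\infty$, is fixed.}

\begin{proof}[Proof of Lemma \ref{lemBounds}]
(a) Only (\ref{eqLower}) is used. If $w_{ti}>b$, then
$z_{ti}>b-\alpha_{t-1}\geq0$. If $y_{ti}>b$, then
$z_{ti}>\alpha_{t-1}b-1\geq0$. In both cases $w_{ti}+y_{ti}>b-1$.

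(b) The average demand of $G_t$ lies between $0$ and $(1+b)\one$, so
$(p_t,p_{t+1})\in\mathcal{C}_t$ by Assumption \ref{assBorder}. Each coordinate is
then at least $\sigma_tp_{t1}$, while
$\Vert p_t\Vert\leq L_tp_{t1}/\sigma_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMain}]
By hypothesis, (\ref{eqLower}) holds for $t=0$ as well, and hence so does Lemma
\ref{lemBounds}(a). Take as unknowns $q_0=p_0$ and
$q_t=p_t/\Vert p_{t-1}\Vert$, $t\geq1$. Every $q\in\R^\infty_{++}$ arises in this
way, from $p_t=\Vert q_0\Vert\cdots\Vert q_{t-1}\Vert\,q_t$. Put $s_{-1}=1$. By
(\ref{eqSavings}),
\[
q_t\cdot w_t=s_{t-1},\qquad q_t\cdot y_t=-s_t\Vert q_t\Vert,\qquad t\geq0 .
\]

\textit{Step 1: the backing.} Let $\gamma=(b-1)/2>0$ and
$d=\min\{\gamma/b,\ \delta/(1+\varepsilon)\}$. Choose a continuous
$\kappa:\R\to[0,1]$ with $\kappa(s)=0$ for $s\leq d$ and $\kappa(s)=1$ for
$s\geq(1+\varepsilon)d$. For $t\geq0$, define
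\begin{equation}\label{eqG}
g_t=\kappa(s_t)\,z_t+\bigl(1-\kappa(s_t)\bigr)
\bigl(w_t+y_t-(\gamma-s_t)\one\bigr),
\end{equation}
a continuous function of $q_0,\ldots,q_{t+1}$. Its value is
\[
q_t\cdot g_t=s_{t-1}-\bigl[\kappa(s_t)\alpha_{t-1}s_t
+(1-\kappa(s_t))\gamma\bigr]\Vert q_t\Vert .
\]
Since $s_t>d$ whenever $\kappa(s_t)>0$, and $\gamma\geq bd\geq\alpha_{t-1}d$, we
obtain
\begin{equation}\label{eqValue}
q_t\cdot g_t\leq s_{t-1}-\alpha_{t-1}d\,\Vert q_t\Vert .
\end{equation}

\textit{Step 2: the fixed point.} Fix $R>b(1+\gamma)/d$. If all coordinates of
$q$ are at most $R$, then $s_t=q_{t+1}\cdot w_{t+1}\geq-RL_{t+1}$, and
(\ref{eqLower}) gives $g_t\geq-M_t\one$ with $M_t=1+b+\gamma+RL_{t+1}$. Put
$\ell_{-1}=\ell_0/b$ and choose $\eta_t$ with
\[
0<\eta_t<\ell_{t-1},\qquad \eta_tL_tM_t\leq\gamma .
\]
The map $q_{ti}\mapsto\min\{R,\max\{\eta_t,\ q_{ti}+g_{ti}(q)\}\}$ sends
$\prod_{t\geq0}[\eta_t,R]^{L_t}$ continuously into itself. Let $q$ be a fixed
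point. Then
\begin{equation}\label{eqSigns}
g_{ti}>0\implies q_{ti}=R,\qquad\qquad g_{ti}<0\implies q_{ti}=\eta_t .
\end{equation}

\textit{Step 3: no ceiling binds.} By (\ref{eqSigns}),
$q_t\cdot g_t\geq-\eta_tL_tM_t\geq-\gamma$. Hence (\ref{eqValue}) yields
\begin{equation}\label{eqCeiling}
0<\alpha_{t-1}d\,\Vert q_t\Vert\leq s_{t-1}+\gamma\leq1+\gamma,\qquad t\geq0 .
\end{equation}
Thus $\Vert q_t\Vert\leq b(1+\gamma)/d<R$, and (\ref{eqSigns}) gives $g_t\leq0$
for all $t$.

\textit{Step 4: no floor binds.} By (\ref{eqCeiling}) in period $t+1$, we have
$s_t>-\gamma$, that is, $\gamma-s_t<b-1$. If $y_{ti}$ or $w_{ti}$ exceeded $b$,
Lemma \ref{lemBounds}(a) would make the $i$th coordinate of (\ref{eqG}) a convex
combination of two positive numbers, contrary to $g_t\leq0$. So $y_t\leq b\one$
and $w_t\leq b\one$ for all $t\geq0$. Lemma \ref{lemBounds}(b) now gives
$(p_t,p_{t+1})\in\mathcal{C}_t$ and $q_{t+1}\geq\ell_t\one$. It also gives
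$q_0\geq\ell_0\Vert p_0\Vert\one\geq\ell_{-1}\one$, because
$1=p_0\cdot w_0\leq b\Vert p_0\Vert$. Every $q_{ti}$ therefore exceeds $\eta_t$,
and (\ref{eqSigns}) gives $g_t=0$ for all $t$.

\textit{Step 5: the backing is not used.} Let $t\geq0$. Since $g_{t+1}=0$,
(\ref{eqValue}) reads
\[
s_t\geq d\,\alpha_t\frac{\Vert p_{t+1}\Vert}{\Vert p_t\Vert}.
\]
If $s_t\leq\delta$, Assumption \ref{assProne} turns this into
$s_t\geq(1+\varepsilon)d$. If $s_t>\delta$, the same bound holds by the choice
of $d$. Hence $\kappa(s_t)=1$ and $z_t=g_t=0$ for all $t\geq0$. Finally,
$v_ts_t$ is constant by (\ref{eqConservation}) and $s_t\geq(1+\varepsilon)d$, so
$v_t$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemSavings}]
Let $p\in\mathcal{H}$. Then $(p_t,p_{t+1})\in\mathcal{C}_t$, by definition for
$t=0$ and by Lemma \ref{lemBounds} for $t\geq1$. By (\ref{eqConservation}),
$v_ts_t$ equals a constant $S$.

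If $s_t\geq\delta$ for all $t$, then $v_t\leq S/\delta$, so $\sum_t1/v_t$
diverges and $p\in\HPO$. If $s_t\leq\delta$ for some $t$, then
$v_{t+1}\geq(1+\varepsilon)v_t$ by Assumption \ref{assProne}. Thus
$S\leq\delta v_t\leq\delta v_{t+1}$, that is, $s_{t+1}\leq\delta$. By induction,
$v_{t+n}\geq(1+\varepsilon)^nv_t$ for all $n$, so the series converges and
$p\notin\HPO$. These two implications prove both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLong}]
Apply Proposition \ref{propMain} with $\alpha_{-1}=1$ and
$w_0(p_0)=\one/\Vert p_0\Vert$. The sequence $p/p_{01}$ lies in $\mathcal{H}$ and
satisfies (\ref{eqCass}), so $\HPO\neq\emptyset$. The inequality $s_0>\delta$ is
part of Lemma \ref{lemSavings}.

In (\ref{eqHPO}), the conditions $p_{01}=1$ and
$(p_n,p_{n+1})\in\mathcal{C}_n$, $n\leq t$, confine each coordinate of
$(p_t,p_{t+1})$ to the interval between $\sigma_0\cdots\sigma_t$ and its
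reciprocal. Hence $\HPO$ is cut out of a product of compact intervals of positive
numbers by equalities and weak inequalities between continuous functions. It is
therefore compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClassical}]
Set $p_m=H_0$ and
$w_1(p_1)=\sum_{h\in G_0}(x^h_1(p_m,p_1)-e^h_1)/H_0$. This function is continuous
and at least $-\one$, and $p_1\cdot w_1(p_1)=1$ because budgets are exhausted.
Also, $\alpha_0\in[b^{-1},b]$. Proposition \ref{propMain}, with periods counted
from $1$ instead of $0$, gives strictly positive prices with
$w_t+\alpha_{t-1}y_t=0$ for all $t\geq1$ and $\sup_{t\geq1}v_t<+\infty$. Thus
$(p_m,p_1,p_2,\ldots)$ is a monetary equilibrium that satisfies (\ref{eqCass}).
Under Assumption \ref{assCass} it is Pareto optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLimit}]
The sets $A_j=\overline{\bigcup_{k\geq j}\HPO_k}$ are compact and decreasing, and
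they are non-empty by Theorem \ref{thmLong}. Their intersection is therefore
non-empty and compact. For $k\geq j$, (\ref{eqHPO}) applied to $\mathcal{E}_k$
shows that each $p\in\HPO_k$ satisfies
\[
p_{01}=1\quad\text{and}\quad (p_t,p_{t+1})\in\mathcal{C}_t,\ \ s_t\geq\delta\ \
(0\leq t\leq j),\qquad z_t=0\ \ (1\leq t\leq j).
\]
These conditions involve only $G_0,\ldots,G_j$, so they are the same in
$\mathcal{E}_k$ and $\mathcal{E}$. As in the proof of Theorem \ref{thmLong}, they
define a closed set, and so they hold on $A_j$. A point of $\bigcap_jA_j$
satisfies them for every $j$, and it lies in $\HPO$ by (\ref{eqHPO}).
\end{proof}

\end{document}
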